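\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fo}{\operatorname{FPP}_1}
\newcommand{\Fl}{\operatorname{FPP}_\lambda}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\title{First passage percolation in a hostile environment\\ is not monotone, even on Cayley graphs}
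\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In first passage percolation in a hostile environment, an infection $\Fo$ of rate $1$ competes with an infection $\Fl$ of rate $\lambda$, which is released from dormant seeds of density $\mu$. Candellero and Stauffer showed that, for small $\lambda$, the survival of $\Fo$ is not monotone in $\mu$ on a certain quasi-transitive, tree-like graph. We prove that for every $\lambda<1$ there are Cayley graphs with arbitrarily many phase transitions. The range of $\lambda$ is optimal, because for $\lambda\ge1$ the process is monotone on every graph. We also show that on $\Z^d$-periodic graphs, $d\ge2$, survival and extinction can be prescribed on any two disjoint compact subsets of the open triangle $\mu+\lambda<1$. This region is optimal as well, because outside it $\Fo$ dies out on every graph of subexponential growth.
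\end{abstract}

\section{Introduction}

\emph{First passage percolation in a hostile environment} (FPPHE) is a competition between two infections, $\Fo$ and $\Fl$, on an infinite connected graph of bounded degree. Its parameters are a density $\mu\in(0,1)$ and a rate $\lambda>0$. At time zero only one vertex, the \emph{origin}, is infected, and it has type $1$. Every other vertex hosts a dormant \emph{seed} with probability $\mu$, independently. Vertices of type $1$ transmit the infection along each edge at rate $1$, and vertices of type $\lambda$ do so at rate $\lambda$. A newly infected vertex gets type $\lambda$ if it hosts a seed, and otherwise inherits the type of the vertex that infected it. Types never change. The vertices of type $1$ form a connected set, and $\Fo$ \emph{survives} if this set is infinite.

The model is due to Sidoravicius and Stauffer \cite{SS}, who used it to study multi-particle diffusion limited aggregation. Dauvergne and Sly \cite{DS} later applied it to infections in a moving population. On $\Z^d$, $d\ge2$, survival has positive probability if $\lambda<1$ and $\mu$ is small \cite{SS}, and also if the non-seeds are supercritical and $\lambda$ is small \cite{FS}. It has probability zero if $\lambda\ge1$ \cite{Finn}. On hyperbolic non-amenable graphs, survival is possible for every $\lambda$ \cite{CS21}.

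A difficulty common to the survival proofs is that an extra seed may help $\Fo$, by delaying the activation of other seeds. Candellero and Stauffer \cite[Theorem 1.1]{CS24} showed that this effect can reach the phase diagram. For sufficiently small $\lambda$ they built a graph and densities $\mu_1<\mu_2$ such that $\Fo$ dies out at $\mu_1$ and can survive at $\mu_2$. They also sketched variants with more transitions, and with $\lambda$ as the varying parameter. Earlier, Deijfen and H\"aggstr\"om \cite{DH} had found non-monotone coexistence regions for the Richardson model.

The graph of \cite{CS24} is a tree whose edges are replaced by a finite \emph{tile}. It differs from $\Z^d$ in two ways: its vertices play very different roles, and it grows exponentially. The belief expressed in \cite{CS24} is that monotonicity should hold on regular graphs like $\Z^d$. We show that neither vertex transitivity nor Euclidean geometry is enough, and we determine the values of $\lambda$ for which monotonicity can fail. Let $\P_{\mu,\lambda}$ be the law of the process.

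\begin{theorem}\label{thm:cayley}
Let $\cI\subset(0,1)$ be a compact interval and let $\ell\ge1$. There are a Cayley graph $\G$ of a finitely generated group and non-degenerate intervals $\cJ_1<\cJ_2<\dots<\cJ_{2\ell}$ in $(1,1/\max\cI)$ such that, for every $\lambda\in\cI$,
\begin{align*}
\P_{\mu,\lambda}(\Fo\text{ survives})&>0\quad\text{if $(1-\mu)/\lambda\in\cJ_i$ with $i$ odd},\\
\P_{\mu,\lambda}(\Fo\text{ survives})&=0\quad\text{if $(1-\mu)/\lambda\in\cJ_i$ with $i$ even}.
\end{align*}
The intervals $\cJ_i$ can be taken arbitrarily close to $1$.
\end{theorem}

Thus every $\lambda\in(0,1)$ admits a vertex-transitive graph with as many phase transitions in $\mu$ as we wish. Taking $1-\mu$ in the interior of $\cI$, every $\mu\in(0,1)$ admits one with as many transitions in $\lambda$.

A graph is \emph{$\Z^d$-periodic} if $\Z^d$ acts freely on it by automorphisms, with finitely many orbits. Such a graph is quasi-transitive and quasi-isometric to $\Z^d$. Set
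\[
\triangle:=\{(\mu,\lambda):\ \mu>0,\ \lambda>0,\ \mu+\lambda<1\}.
\]

\begin{theorem}\label{thm:periodic}
Let $d\ge2$, and let $K_{\rm s},K_{\rm e}$ be disjoint compact subsets of $\triangle$. There is a $\Z^d$-periodic graph, with a choice of origin, on which $\P_{\mu,\lambda}(\Fo\text{ survives})$ is positive for all $(\mu,\lambda)\in K_{\rm s}$ and zero for all $(\mu,\lambda)\in K_{\rm e}$.
\end{theorem}

The ranges of parameters in both theorems are the largest possible.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] On every graph, $\P_{\mu,\lambda}(\Fo\text{ survives})$ is non-increasing in both $\mu$ and $\lambda$ in the region $\lambda\ge1$.
\item[(ii)] On every graph of subexponential growth, $\P_{\mu,\lambda}(\Fo\text{ survives})=0$ whenever $\mu+\lambda\ge1$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (ii) applies to $\Z^d$, where it extends the extinction result of \cite{Finn}. We do not decide whether FPPHE on $\Z^d$ is monotone inside $\triangle$. Nor do we obtain a counterexample that is both transitive and of polynomial growth, since the graph $\G$ is quasi-isometric to a tree.
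\end{remark}

\subsection{Idea of the proofs}

The basic mechanism comes from \cite{CS24}. Two routes lead to the same vertex, and one of them ends with a stretch that $\Fo$ cannot cross. If $\Fo$ does well on that route, it delivers $\Fl$ early and blocks its own passage along the other.

\paragraph{Construction of the Cayley graph.}
We replace each site of a base graph by a clique of size $e^{n^3}$, and take $(1-\mu)/\lambda=1+\kappa/n^2$. Then $\Fo$ is slightly faster than $\Fl$, but holds only a fraction $O(n^{-2})$ of any clique. As a result, $\Fo$ wins across dense connections between cliques and loses across perfect matchings. We build tiles from these two kinds of connection.

Transitivity forces every site to play every role in the tile, so each site lies in many copies of a tree of tiles. To stop $\Fo$ from escaping by switching between copies, we add a matching that shortcuts every two-step path making such a switch. Then $\Fl$ reaches the end of the switch first.

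\paragraph{Periodic graphs.}
We regard tiles as logical gates whose input is the pair $(\mu,\lambda)$. A race between parallel routes acts as a NOR gate, and by compactness one tile can separate $K_{\rm s}$ from $K_{\rm e}$. We place this tile along the edges of a thickened $\Z^d$. On $K_{\rm s}$, a multi-scale argument shows that the infection spreads faster than $\Fl$ could on its own, so $\Fo$ must survive.

\paragraph{Organization of the paper.}
Section \ref{sect:cayley} constructs $\G$ and derives Theorem \ref{thm:cayley} from two propositions, which are proved in Sections \ref{sect:tile} and \ref{sect:fiber}. Section \ref{sect:periodic} does the same for Theorem \ref{thm:periodic}, with the proofs in Sections \ref{sect:gates} and \ref{sect:multi}. Section \ref{sect:sharp} proves Theorem \ref{thm:sharp}. The three parts are independent, and some letters change meaning between them.

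\subsection{Passage times}

Throughout, $p:=1-\mu$. The process can be built from independent Exp$(1)$ variables $t_e$. A vertex of type $\gamma\in\{1,\lambda\}$ that is infected at time $t$ attacks the other endpoint of an incident edge $e$ at time $t+t_e/\gamma$. Almost surely no two attacks are simultaneous, finitely many occur in bounded time, and every vertex is eventually infected.

We may wait until a vertex is infected to decide whether it hosts a seed. So FPPHE is the Markov chain in which an uninfected vertex with $n_1$ neighbors of type $1$ and $n_\lambda$ infected neighbors of type $\lambda$ acquires
\begin{equation}\label{eq:rates}
\text{type $1$ at rate } pn_1,\qquad\text{type $\lambda$ at rate }\mu n_1+\lambda n_\lambda .
\end{equation}
This is an Eden model with irreversible mutation, of the kind simulated in \cite{KLF}.

\section{Construction of the Cayley graph}\label{sect:cayley}

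\subsection{The tile}

We use graphs whose edges carry \emph{weights} in $\{0,1,2\}$. Graphs with an entrance and an exit can be put in series, and we write the result as a word. The letters $\mathbf0,\mathbf1,\mathbf2$ stand for single edges of these weights, exponents denote repetition, and a bar exchanges entrance and exit.

Suppose that all self-avoiding paths from the entrance of $H$ to its exit have the same length. We write $[H]$ for the graph obtained by joining entrance to exit by a new path of that length, with all weights $1$. The new path is the \emph{main route} of $[H]$, and $H$ is its \emph{side route}. Define
\[
C_k:=[\,\mathbf2^{k-1}\,\mathbf0\,],\qquad G_k:=[\,\mathbf2\;C_k\;\mathbf2^{k+5}\,\mathbf0\,].
\]
Their lengths are $k$ and $2k+7$. The \emph{tile} is
\[
\mathbf1\,G_{20}\,\mathbf1\,\overline{G}_{20}\,\mathbf1\,G_{40}\,\mathbf1\,\overline{G}_{40}\,\mathbf1\cdots\mathbf1\,G_{20\ell}\,\mathbf1\,\overline{G}_{20\ell}\,\mathbf1,
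\]
and $h$ denotes its length.

Let $\Lambda$ be the free group on two generators. In its $4$-regular Cayley tree, replace each edge by a tile oriented along the generator. Call the resulting graph $\Y$, and call the vertices of the original tree \emph{junctions}. No two edges of weight $0$ in $\Y$ share an endpoint.

\subsection{The infinite graph $\G$}

The group $\Lambda$ acts freely on the vertices of $\Y$ with finitely many orbits. Let $y_1,\dots,y_q$ represent them. In the free group $\Lambda*\langle\xi_1,\dots,\xi_q\rangle$, consider the finite symmetric set
\[
S:=\{\xi_i^{-1}\omega\,\xi_j:\ \omega\in\Lambda,\ y_i\text{ is adjacent to }\omega y_j\},
\]
and give each element the weight of the corresponding edge. Let $\Gamma$ be the group generated by $S$. Its elements are called \emph{sites}, and $o$ is the identity.

For $x\in\Gamma$ and $i\le q$, the map $\omega y_j\mapsto x\xi_i^{-1}\omega\xi_j$ embeds $\Y$ in the Cayley graph of $(\Gamma,S)$ and sends $y_i$ to $x$. We call its image a \emph{sheet}. Each edge lies in exactly one sheet. Consecutive steps $s=\xi_i^{-1}\omega\xi_j$ and $s'=\xi_{i'}^{-1}\omega'\xi_{j'}$ lie in the same sheet exactly when $j=i'$. No cancellation occurs in the free group at a change of sheet, so every simple cycle lies in one sheet. Hence, given a sheet $\cY$, each site outside $\cY$ is attached to $\cY$ at a unique site $u$. Let $\Br(u)$ be the set of sites outside $\cY$ attached at $u$, and let $\cN(u)$ consist of $u$ and its neighbors in $\cY$.

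Now add, as generators of weight $0$, all products $ss'$ as above with $j\ne i'$. The new edges are \emph{shortcuts}, and the new Cayley graph is $\X$. A shortcut never joins two sites of one sheet. The construction gives two further properties.
\begin{itemize}
\item[(X1)] A geodesic of $\X$ that uses no shortcut lies in one sheet.
\item[(X2)] An edge of $\X$ that leaves $\Br(u)$ ends in $\cN(u)$, and it is a shortcut unless it ends at $u$.
\end{itemize}

Finally, let $n$ be large, $N:=\lceil e^{n^3}\rceil$ and $L:=\log N$. The graph $\G$ is the Cayley graph of $\Gamma\times\Z_N$ with generators
\[
(o,j)\ \text{ for } j\ne0,\qquad (s,j)\ \text{ for each generator $s$ of $\X$ and } |j|<e^{g(s)n},
\]
where $g(s)$ is the weight of $s$. The origin is $(o,0)$. Each \emph{fiber} $\{x\}\times\Z_N$ is a clique. The fibers over an edge of weight $g$ are joined by a regular bipartite graph whose degree lies in $[e^{gn},3e^{gn}]$.

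We parametrize the process by
\[
r:=\frac p\lambda=1+\frac\kappa{n^2},\qquad\text{and set}\qquad \cJ_i:=\Bigl\{1+\frac{\kappa}{n^2}:\ |\kappa-10i|\le1\Bigr\}.
\]
From now on $\lambda\in\cI$ and $9\le\kappa\le20\ell+1$. Note that $L/r=L-\kappa n+O(1)$.

\subsection{Behavior of FPPHE on fibers and tiles}

Until the end of Section \ref{sect:fiber}, all rates are divided by $\lambda N$. For each site and each of the two types, take an independent Poisson process of rate one. Run it at the total rate at which vertices of that fiber currently acquire that type. When it rings, infect a vertex of the fiber, chosen proportionally to the individual rates. By lack of memory, this constructs the chain \eqref{eq:rates}.

Given $m\ge1$, a site is \emph{good} if both of its Poisson processes $\Pi$ satisfy
\begin{equation}\label{eq:good}
|\Pi(u)-u|\le mu^{2/3}\quad\text{and}\quad\Pi\bigl(u+m\log(2+u)\bigr)>\Pi(u)\qquad\text{for all }u\ge0,
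\end{equation}
and \emph{bad} otherwise. Almost every Poisson path satisfies \eqref{eq:good} for some $m$. So sites are bad independently, with a probability that depends only on $m$ and vanishes as $m\to\infty$. A site is \emph{regular} if it and all its neighbors in $\X$ are good.

The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\cI$, $\ell$ and $m$. We always assume that $n$ is large in terms of these three.

Let $Z_y(t)$ be the number of infected vertices in the fiber of $y$ at time $t$, and let $X_y(t)$ be the number of those of type $1$. Set
\[
\sigma(y):=\inf\{t:Z_y(t)\ge N/2\},\qquad\phi(y):=\log\frac N{X_y(\infty)}\in[0,\infty].
\]
We call $y$ \emph{strong} if $\phi(y)\le3\log n$, \emph{alive} if $\phi(y)\le3n$, and \emph{dead} if $\phi(y)>3n$. The next two statements are deterministic: they hold whatever happens at the other sites.

\begin{proposition}\label{prop:local}
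Let $y$ be regular. Below, $x$ denotes a neighbor of $y$ in $\X$, and $g$ is the weight of the edge $xy$.
\begin{itemize}
\item[(i)] The fiber of $y$ contains no infected vertex before time $\sigma(y)-L-O(1)$.
\item[(ii)] For every $x$, we have $\sigma(y)\le\sigma(x)+L-gn+O(\log n)$.
\item[(iii)] If $\phi(x)\le gn$, then $\sigma(y)\le\sigma(x)+\phi(x)+L-(g+\kappa)n+O(1)$.
\item[(iv)] If $y$ is not strong, then $y\ne o$ and $\sigma(y)\ge\sigma(x)+L-gn-O(\log n)$ for some $x$.
\item[(v)] If $y\ne o$ is alive, then some $x$ satisfies $g\ge1$, $\phi(x)\le gn+O(\log n)$ and
\[
\sigma(y)+\phi(y)\ge\sigma(x)+\phi(x)+L-(g+\kappa)n-O(\log n).
\]
\item[(vi)] If $y\ne o$ and $X_y(\infty)\ge1$, then some $x$ is alive.
\end{itemize}
\end{proposition}

Let $B(y)$ be the ball of radius $5h$ around $y$ in $\X$.

\begin{proposition}\label{prop:tile}
Suppose that $r\in\cJ_i$.
\begin{itemize}
\item[(a)] Let $i$ be odd, and let $\cY$ be a sheet in which $o$ is a junction. Consider a tile of $\cY$ with ends $v,v'$, where $v$ is the end closer to $o$. If $v$ is strong and all sites of $B(v)$ are good, then $v'$ is strong.
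\item[(b)] Let $i$ be even. If all sites of $B(y)$ are good and $o\notin B(y)$, then $X_y(\infty)=0$.
\end{itemize}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:cayley}}

Call $y$ \emph{clean} if all sites of $B(y)$ are good. These events have a dependency graph whose degree is bounded in terms of $\ell$, and their probability tends to one as $m\to\infty$. By \cite{LSS}, any such family dominates an independent family whose density also tends to one. We can therefore fix $m$, depending only on $\ell$, so that two things hold. First, the sites that are not clean almost surely form only finite clusters in $\X$. Second, with positive probability, the $4$-regular tree of junctions of the sheet in Proposition \ref{prop:tile}(a) contains an infinite path of clean junctions starting at $o$. Now take $n$ large.

Let $i$ be odd, and suppose that such a path exists. The site $o$ is strong by Proposition \ref{prop:local}(iv). By Proposition \ref{prop:tile}(a), all junctions of the path are strong, so $\Fo$ survives.

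Let $i$ be even. The sites whose fibers are reached by $\Fo$ form a connected subset of $\X$. By Proposition \ref{prop:tile}(b), those outside $B(o)$ are not clean. So this set is almost surely finite. \qed

\section{Analysis of the process on the tile: proof of Proposition \ref{prop:tile}}\label{sect:tile}

In this section we assume Proposition \ref{prop:local}, and (i)--(vi) refer to its parts. Every site to which we apply them lies in the interior of the ball of good sites given in Proposition \ref{prop:tile}, so it is regular.

\subsection{The direction of the infection}

A neighbor $x$ of $y$ is a \emph{parent} of $y$ if
\[
\sigma(y)\ge\sigma(x)+L-\begin{cases}Cn&\text{if $xy$ has positive weight},\\ C\log n&\text{if $xy$ has weight }0.\end{cases}
\]
The constant $C$ is chosen so that the neighbors given by (iv) and (v) are parents. Then every regular $y\ne o$ has a parent. A \emph{chain} is a sequence of sites, each a parent of the previous one.

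\begin{lemma}\label{lem:chain}
A chain of at most $3h$ steps is a geodesic of $\X$. If its endpoints lie in a sheet $\cY$, then the whole chain lies in $\cY$.
\end{lemma}
\begin{proof}
Along a chain of $j$ steps, $\sigma$ drops by at least $jL-O(n)$. By (ii), a shorter path between its endpoints would bound the drop by $(j-1)L+O(\log n)$. So the chain is a geodesic.

By (X2), an excursion out of $\cY$ stays in one set $\Br(u)$ and has both endpoints in $\cN(u)$. As it is a geodesic, it has two steps and neither endpoint is $u$. Both steps are then shortcuts, so $\sigma$ drops by at least $2L-O(\log n)$. But the path through $u$ between the same endpoints has an edge of positive weight, so (ii) bounds the drop by $2L-n+O(\log n)$. This is a contradiction.
\end{proof}

Let $v$ be a cut vertex of a sheet $\cY$, and let $\Omega$ be a component of $\cY\setminus\{v\}$. Set
\[
\widehat\Omega:=\Omega\cup\bigcup_{u\in\Omega\cup\{v\}}\Br(u).
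\]
By (X2), every edge that leaves $\widehat\Omega$ ends in $\cN(v)$. By (i) and (ii),
\begin{equation}\label{eq:cut}
\text{no fiber over $\cN(v)$ is reached before time }\sigma(v)-2L-O(\log n).
\end{equation}
For $y\in\Omega\cup\{v\}$, let $|y|$ be the distance from $v$ to $y$ in $\cY$. A \emph{predecessor} of $y\in\Omega$ is a neighbor $x$ in $\cY$ with $|x|=|y|-1$.

\begin{lemma}\label{lem:pred}
Suppose that $o\notin\widehat\Omega$. If $y\in\Omega$ and $|y|\le h$, then every parent of $y$ is a predecessor of $y$.
\end{lemma}
\begin{proof}
The infection enters $\widehat\Omega$ from $\cN(v)$, so \eqref{eq:cut} gives $\sigma\ge\sigma(v)-2L-O(\log n)$ on $\widehat\Omega$. By (ii), $\sigma(y)\le\sigma(v)+hL+O(\log n)$. Start a chain at $y$ with the given parent, and continue it until it leaves $\widehat\Omega$. This takes at most $h+3$ steps, and the last site is in $\cN(v)$. By Lemma \ref{lem:chain}, the chain is a geodesic inside $\cY$. It therefore ends at $v$, and its first step goes to a predecessor.
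\end{proof}

In the setting of Lemma \ref{lem:pred}, define the \emph{advance} and the \emph{deficit} of $y$ by
\[
a(y):=\frac{\sigma(v)+|y|L-\sigma(y)}n,\qquad\psi(y):=\frac{\phi(y)}n .
\]
A predecessor $x$, joined to $y$ by an edge of weight $g$, makes the \emph{slow offer} $a(x)+g$. If $g\ge1$ and $x$ is alive, it also makes the \emph{fast offer} $a(x)-\psi(x)+g+\kappa$. Let $\mathsf s$ and $\mathsf f$ be the largest slow and fast offers made to $y$, with $\mathsf f=-\infty$ if there is no fast offer.

Suppose that every predecessor making a fast offer has $\psi(x)\le g$. This will hold in all our applications. Then (ii) and (iii) give $a(y)\ge\max\{\mathsf s,\mathsf f\}-o(1)$. By (iv), either $y$ is strong or $a(y)\le\mathsf s+o(1)$. By (v), either $y$ is dead or $a(y)-\psi(y)\le\mathsf f+o(1)$. Hence
\begin{align}
\mathsf f\ge\mathsf s+\tfrac12\quad&\Longrightarrow\quad y\text{ is strong and }a(y)=\mathsf f+o(1),\label{eq:rule1}\\
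\mathsf s\ge\mathsf f+\tfrac72\quad&\Longrightarrow\quad y\text{ is dead and }a(y)=\mathsf s+o(1).\label{eq:rule2}
\end{align}
In particular, suppose that $y$ has a single predecessor $x$. If $x$ is strong and $g\ge1$, then $y$ is strong and the advance grows by $g+\kappa$. If $x$ is dead or $g=0$, then $y$ is dead and the advance grows by $g$. Here and below we omit the $o(1)$ terms, of which there are boundedly many.

\subsection{Proof of Proposition \ref{prop:tile}(a)}

Let $\Omega$ be the component of $\cY\setminus\{v\}$ containing $v'$. Then $o\notin\widehat\Omega$. It suffices to show that, in each $G_k$ and $\overline G_k$ of the tile, the far end is strong if the near end is. We measure advances relative to the near end. Since $i$ is odd, $|\kappa-k|\ge9$.

The interior sites of the main route are strong, and this route makes the fast offer
\[
\mathsf f_k:=(2k+7)(1+\kappa)
\]
to the far end. Its slow offer is $\mathsf f_k-\kappa$. By \eqref{eq:rule1}, we need to check that the side route makes only a slow offer, of at most $\mathsf f_k-1$. There are three cases.

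\emph{$G_k$ is crossed from exit to entrance.} The side route begins with an edge of weight $0$, so its interior sites are dead. It offers at most $2(2k+7)<\mathsf f_k-1$.

\emph{$G_k$ is crossed from entrance to exit, and $\kappa\le k-9$.} The exit of $C_k$ receives the fast offer $(2+\kappa)+k(1+\kappa)$ from the main route of $C_k$, and the slow offer $k(2+\kappa)$ from its side route. The first minus the second is
\begin{equation}\label{eq:inner}
\kappa-k+2\le-7 .
\end{equation}
By \eqref{eq:rule2}, the exit of $C_k$ is dead, and so are the later sites of the side route of $G_k$. That route offers
\[
k(2+\kappa)+2(k+5)=\mathsf f_k-\bigl((k+7)\kappa-2k-3\bigr)<\mathsf f_k-1 .
\]

\emph{$G_k$ is crossed from entrance to exit, and $\kappa\ge k+9$.} Now the left side of \eqref{eq:inner} is at least $1$, so the exit of $C_k$ is strong. The side route of $G_k$ stays strong up to its final edge, which has weight $0$. It makes the slow offer
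\begin{equation}\label{eq:outer}
(2+\kappa)+k(1+\kappa)+(k+5)(2+\kappa)=\mathsf f_k+k+5-\kappa ,
\end{equation}
which is at most $\mathsf f_k-4$. \qed

\subsection{Proof of Proposition \ref{prop:tile}(b)}

Let $k=10i$, so that $|\kappa-k|\le1$, and suppose that $X_y(\infty)\ge1$. By (vi), $y$ has an alive neighbor $x_0$. Iterating (v) gives a chain $x_0,\dots,x_{2h+3}$ of alive sites, joined by edges of positive weight. By Lemma \ref{lem:chain} and (X1), it is a geodesic in a sheet $\cY$.

A tile has diameter $h$, so the first $2h$ steps of the chain include a full crossing of a tile. The tile contains both $G_k$ and $\overline G_k$. Hence the chain, read by decreasing index, crosses a copy of $G_k$ from its entrance $v=x_j$ to its exit $v'$. It uses the main route, because the side route ends with an edge of weight $0$. By (v), $\psi(v)\le1+o(1)$. Summing the inequality in (v) along the main route gives
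\begin{equation}\label{eq:victim}
a(v')-\psi(v')\le\mathsf f_k-\psi(v)+o(1).
\end{equation}

Let $\Omega$ be the component of $\cY\setminus\{v\}$ containing $v'$. We have $x_{j+3}\notin\widehat\Omega$ and $\sigma(x_{j+3})\le\sigma(v)-3L+O(n)$. By \eqref{eq:cut}, the infection travelled from $o$ to $x_{j+3}$ without meeting $\cN(v)$. Hence $o\notin\widehat\Omega$, and the rules \eqref{eq:rule1} and \eqref{eq:rule2} apply.

The first edge of the side route has weight $2>\psi(v)$. So the site after $v$ on this route is strong, with advance $2+\kappa-\psi(v)$. Since $\kappa-k+2\ge1$, the computation leading to \eqref{eq:outer} applies, shifted by $-\psi(v)$. By (ii),
\[
a(v')\ge\mathsf f_k+k+5-\kappa-\psi(v)-o(1).
\]
Together with \eqref{eq:victim}, this gives $\psi(v')\ge4-o(1)$. But $v'$ is alive, a contradiction. \qed

\section{Analysis of FPPHE on a fiber: proof of Proposition \ref{prop:local}}\label{sect:fiber}

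We follow populations on a logarithmic scale, as is done for models with power-law mutation rates \cite{DM,CKS}. We need bounds that hold for arbitrary behavior of the surrounding fibers, so we derive them directly from \eqref{eq:good}.

Let $I_y(t)$ and $J_y(t)$ be the integrated rates of infections of type $1$, and of all infections, in the fiber of $y$. For $y=o$ we add $1$ to both. Put $V_y:=1-Z_y/N$ and $c:=(1-\lambda)/\lambda\asymp1$. By \eqref{eq:rates},
\[
I_y'=rX_yV_y+\iota_y^1,\qquad J_y'=(Z_y+cX_y)V_y+\iota_y,
\]
where $\iota_y^1$ and $\iota_y$ are the contributions of the other fibers. For an edge $xy$ of weight $g$, set $w_{xy}:=e^{gn}/N$. Counting edges in the regular bipartite graphs gives
\begin{equation}\label{eq:imm}
\begin{gathered}
\max_xw_{xy}(X_x-Z_y)\le\iota_y^1\lesssim\sum_xw_{xy}X_x,\qquad
\max_xw_{xy}(Z_x-Z_y)\le\iota_y\lesssim\sum_xw_{xy}Z_x,\\
\iota_y^1\le\iota_y\lesssim e^{2n}V_y,
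\end{gathered}
\end{equation}
where $x$ runs over the neighbors of $y$.

\subsection{Step 1, a single good fiber}

Fix a good site $y$ and drop it from the notation. Let $(P,F,\alpha,f)$ be either $(X,I,r,\iota^1)$ or $(Z,J,1,cXV+\iota)$. In both cases $F'=\alpha PV+f$, and \eqref{eq:good} gives $|P-F|\le2mF^{2/3}$. It follows that
\begin{equation}\label{eq:PF}
F\lesssim1\ \text{ while }P=0,\qquad F\asymp P\ \text{ once }P\ge1 .
\end{equation}
In particular, if $y\ne o$ and $s$ is the time of the first jump of $P$, then
\begin{equation}\label{eq:first}
\int_0^sf(u)\,du\asymp1 .
\end{equation}
We have $J'\ge Z/2$ before $\sigma$, and $J'\ge NV/2$ after $\sigma$. Since $J(\infty)\lesssim N$,
\begin{equation}\label{eq:V}
\int_0^\sigma(1-V)\,du\lesssim1,\qquad\int_\sigma^\infty V\,du\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:growth}
If $s\le t\le\sigma$ and $P(s)\ge1$, then
\[
P(t)\asymp e^{\alpha(t-s)}P(s)+\int_s^te^{\alpha(t-u)}f(u)\,du .
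\]
\end{lemma}
\begin{proof}
On $[s,\sigma)$, write $F'=\beta F+f$ with $\beta:=\alpha VP/F$. By \eqref{eq:PF}, $\beta\gtrsim1$ and $F(s)\gtrsim1$. So $F$ grows at least exponentially, and $\int_s^\sigma F^{-1/3}\lesssim1$. Also $|\beta-\alpha|\lesssim(1-V)+F^{-1/3}$, so \eqref{eq:V} gives $\int_s^\sigma|\beta-\alpha|\lesssim1$. Now solve the linear equation for $F$ and use \eqref{eq:PF}.
\end{proof}

\begin{lemma}\label{lem:profile}
At a good site the following hold.
\begin{itemize}
\item[(a)] For all $t$, $\ Z(t)\lesssim Ne^{-(\sigma-t)_+}$ and $X(t)\lesssim Ne^{-\phi-r(\sigma-t)_+}$.
\item[(b)] For $s\le t\le\sigma$, $\ X(t)\lesssim(X(s)+e^{2n})e^{r(t-s)}$. Moreover, $X(\infty)\lesssim X(\sigma)+e^{2n}$.
\item[(c)] We have $\sigma>n^2$. For $t\in[\sigma-n^2,\sigma]$, $\ Z(t)\gtrsim n^{-2}Ne^{t-\sigma}$, and if the site is alive then $X(t)\gtrsim Ne^{-\phi+t-\sigma}$.
\item[(d)] $e^{-\phi}\lesssim n^{-2}$.
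\item[(e)] The whole fiber is infected by time $\sigma+O(L^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) This is trivial if $t\ge\sigma$ or if the count is zero. Otherwise apply the lower bound of Lemma \ref{lem:growth} on $[t,\sigma]$.

(b) Apply the upper bound of Lemma \ref{lem:growth} from time $s$, or from the first jump if that is later, and use $\iota^1\lesssim e^{2n}$. After $\sigma$ we have $I'\lesssim(I+e^{2n})V$, so the second claim follows from \eqref{eq:V} and Gronwall's inequality.

(c) Let $\max\{0,\sigma-n^2\}\le t\le u\le\sigma$. Then $e^{r(u-t)}\asymp e^{u-t}$, so (b) gives $X(u)\lesssim(X(t)+e^{2n})e^{u-t}$. Combining this with Lemma \ref{lem:growth} for $Z$, and with the second claim of (b), we get
\[
N\lesssim n^2\bigl(Z(t)+e^{2n}\bigr)e^{\sigma-t},\qquad Ne^{-\phi}\lesssim\bigl(X(t)+e^{2n}\bigr)e^{\sigma-t}.
\]
Since $N\ge e^{n^3}$, the term $e^{2n}$ can be dropped from the first bound, and from the second if $\phi\le3n$. The first bound also excludes $t=0$.

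(d) We may assume that the site is alive. Lemma \ref{lem:growth} for $Z$, together with (c), gives
\[
N\gtrsim\int_{\sigma-n^2}^\sigma e^{\sigma-u}X(u)\,du\gtrsim n^2Ne^{-\phi}.
\]

(e) By the second condition in \eqref{eq:good}, $J$ increases by $O(L)$ between consecutive infections. After $\sigma$, we have $J'\ge j/2$ while $j$ vertices remain uninfected. The total time is thus $\lesssim\sum_{j\le N}L/j\lesssim L^2$.
\end{proof}

\subsection{Step 2, neighboring fibers}

We now prove the six parts of Proposition \ref{prop:local}. The letters (a)--(e) refer to Lemma \ref{lem:profile}.

\paragraph{Part (i).} This follows from (a), and it holds at every good site.

\paragraph{Part (ii).} Let $t:=\min\{\sigma(x),\ \sigma(x)-gn+2\log n\}$. By (c), $w_{xy}Z_x(t)\gtrsim1$. So $J_y'\gtrsim1$ after time $t$, for as long as $Z_y=0$. By \eqref{eq:PF}, the fiber of $y$ is reached by time $t+O(1)$. Now apply (i).

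\paragraph{Part (iii).} Let $t:=\sigma(x)+\phi(x)-gn\in[\sigma(x)-2n,\sigma(x)]$. By (c), $X_x(t)\gtrsim Ne^{-gn}$. So $I_y'\gtrsim1$ after time $t$, for as long as $Z_y\le X_x(t)/2$. At some time $t+O(1)$ we therefore have $X_y\ge1$ or $Z_y\gtrsim Ne^{-2n}$. In both cases (a) gives $\sigma(y)\le t+L/r+O(1)$, as required.

\paragraph{Part (iv).} Let $y\ne o$. By Lemma \ref{lem:growth}, \eqref{eq:first} and \eqref{eq:imm},
\[
N\lesssim\int_0^{\sigma(y)}e^{\sigma(y)-u}\Bigl(X_y(u)+\sum_xw_{xy}Z_x(u)\Bigr)du .
\]
Bound the integrand by (a), and recall that $r-1\asymp n^{-2}$ and that $Z_x$ vanishes before $\sigma(x)-L-O(1)$. This gives
\begin{equation}\label{eq:iv}
N\lesssim n^2Ne^{-\phi(y)}+L\sum_xe^{gn+\sigma(y)-\sigma(x)}.
\end{equation}
If $y$ is not strong, the first term is $o(N)$, and the largest summand gives the claim.

For $y=o$, the bound \eqref{eq:iv} holds with the additional term $e^{\sigma(o)}$. Since $X_o(0)=1$, (a) gives $\sigma(o)\le L-\kappa n+O(1)$. As $\kappa\ge9$, all terms but the first are $o(N)$. So $o$ is strong.

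\paragraph{Part (v).} Let $s$ be the time of the first jump of $X_y$. By (c), $s\le\sigma(y)$ and $X_y(\sigma(y))\gtrsim Ne^{-\phi(y)}$. Choose the neighbor $x$ that maximizes
\[
Q:=w_{xy}\int_0^{\sigma(y)}e^{-r(u-s)_+}X_x(u)\,du .
\]
From \eqref{eq:imm}, \eqref{eq:first} and Lemma \ref{lem:growth} we obtain
\begin{equation}\label{eq:Qlow}
Q\gtrsim1,\qquad Q\gtrsim Ne^{-\phi(y)-r(\sigma(y)-s)}.
\end{equation}
By (i) and (ii), the integrand vanishes outside an interval of length $O(L)$. So (a) gives
\begin{equation}\label{eq:Qup}
Q\lesssim Le^{gn-\phi(x)},\qquad Q\lesssim Le^{gn-\phi(x)-r(\sigma(x)-s)}.
\end{equation}
The first bounds in \eqref{eq:Qlow} and \eqref{eq:Qup} give $\phi(x)\le gn+O(\log n)$. The second ones give
\[
r\bigl(\sigma(y)-\sigma(x)\bigr)\ge L-\phi(y)+\phi(x)-gn-O(\log n),
\]
and dividing by $r$ yields the inequality in (v).

It remains to exclude $g=0$. In that case (a) and (d) give $Q\lesssim n^{-2}\bigl(1+(s-\sigma(x))_+\bigr)$, so $s-\sigma(x)\gtrsim n^2$. On the other hand, (b) gives $Ne^{-3n}\lesssim e^{2n}e^{r(\sigma(y)-s)}$, so $\sigma(y)\ge s+L-O(n)$. With (ii) this yields $s-\sigma(x)\lesssim n$, a contradiction.

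\paragraph{Part (vi).} By \eqref{eq:first}, $\int_0^\infty\iota_y^1\gtrsim1$. By (i), (ii) and (e), $\iota_y^1$ vanishes outside an interval of length $O(L^2)$. If all neighbors of $y$ were dead, then $\iota_y^1\lesssim e^{-n}$ by \eqref{eq:imm}, and the integral would be $o(1)$. \qed

\section{Construction of the periodic graph}\label{sect:periodic}

We return to the original time scale. We may assume that $K_{\rm s}$ and $K_{\rm e}$ are non-empty. Let $K:=K_{\rm s}\cup K_{\rm e}$, and fix $\theta>1$ such that $p/\lambda\ge\theta^2$ on $K$.

\subsection{Behavior of FPPHE on a tile}

A \emph{tile} now means any finite connected graph $A$ with two terminals $O\ne B$. It is \emph{symmetric} if an automorphism exchanges them. Run FPPHE on $A$ alone, starting from $O$ with type $\gamma\in\{1,\lambda\}$, which we call the \emph{input}. Let $T_\gamma$ be the time at which $B$ is infected. For input $1$, set
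\[
q_A(\mu,\lambda):=\P(B\text{ gets type }1),\qquad\varphi_A(t):=\P(B\text{ gets type }1\mid T_1=t).
\]

\begin{proposition}\label{prop:gate}
There is $q_0>0$ with the following property. For every $\eps>0$ there are $T>0$ and a symmetric tile $A$ such that $q_A\le\eps$ on $K_{\rm e}$, while on $K_{\rm s}$ each of the events
\begin{equation}\label{eq:typical}
\bigl\{|T_1-\theta T/p|\le\eps T,\ \varphi_A(T_1)\ge q_0\bigr\},\qquad\bigl\{|T_\lambda-T/\lambda|\le\eps T\bigr\}
\end{equation}
has probability at least $1-\eps$.
\end{proposition}

\subsection{A bound on the speed of the infection}

The next statement replaces the encapsulation arguments of \cite{SS,DS}. Like the one in \cite{DS}, it allows passage times to be chosen by an adversary. The encapsulation theorem there is proved for a ratio of speeds above $4000$, with a remark that this restriction is only for convenience. We need every ratio above $1$, but a weaker conclusion, and we give a short proof in Section \ref{sect:multi}. We write $|\cdot|$ for the $\ell^1$ norm.

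\begin{proposition}\label{prop:speed}
Let $d\ge2$ and $b>c>1$. There is $\delta>0$ such that the following holds. Let $\cB\subset\Z^d$ be a random set with $\P(x\in\cB)\le\delta$ for all $x$, whose restrictions to sets at distance at least $2$ are independent. Consider functions $\tau:\Z^d\to[0,\infty)$ such that:
\begin{itemize}
\item[(P1)] $\tau(0)=0$, and each $x$ is joined to $0$ by a path on which $\tau\le\tau(x)$;
\item[(P2)] for each $x\notin\cB$, either all neighbors $y$ of $x$ satisfy $\tau(y)\le\tau(x)+1$, or some neighbor satisfies $\tau(y)\le\tau(x)-b$.
\end{itemize}
With probability at least $1/2$, every such function satisfies $\tau(x)\le c|x|$ for infinitely many $x$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:periodic}}

Let $b:=\theta^{3/4}$ and $c:=\theta^{1/4}$, and take $\delta$ from Proposition \ref{prop:speed}. Choose $M$ with $(1-q_0)^M\le\delta/2$. Then take $\eps$ small in terms of $d,\theta,\delta,M$, and let $A$ and $T$ be given by Proposition \ref{prop:gate}.

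Place $M$ vertices, called \emph{hubs}, at each site of $\Z^d$. Join every two hubs at neighboring sites by a copy of $A$. The resulting graph is $\Z^d$-periodic. Its origin is a hub at $0$, and $\Fo$ survives exactly when infinitely many hubs get type $1$.

\paragraph{The process on the hubs.}
For each ordered pair $(u,v)$ of hubs at neighboring sites, take copies $T_1^{uv},T_\lambda^{uv}$ of $T_1,T_\lambda$. For each hub $v$, take a uniform variable $U_v\in[0,1]$. All these variables are independent. Let a hub $u$ of type $\gamma$ attack $v$ at time $T_\gamma^{uv}$ after its own infection. If this is the first attack on $v$, give $v$ type $1$ exactly when $\gamma=1$ and $U_v\le\varphi_A(T_1^{uv})$.

This has the law of FPPHE restricted to the hubs. Indeed, when $u$ is infected and $v$ is not, the tile between them is untouched, and it evolves in isolation until $v$ is infected. We reveal only its crossing time. The type that it delivers is revealed only if it is the tile through which $v$ is infected. For input $1$, this type is then $1$ with conditional probability $\varphi_A(T_1^{uv})$.

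\paragraph{Extinction on $K_{\rm e}$.}
A given self-avoiding path of $j$ steps between hubs transmits type $1$ with probability at most $q_A^j\le\eps^j$. There are at most $(2dM)^j$ such paths from the origin, and $2dM\eps<1$.

\paragraph{Survival on $K_{\rm s}$.}
Call $x\in\Z^d$ good if two conditions hold: the events \eqref{eq:typical} occur for every ordered pair with one hub at $x$, and some hub $v_x$ at $x$ has $U_{v_x}\le q_0$. For small $\eps$, the set $\cB$ of the other sites satisfies the hypotheses of Proposition \ref{prop:speed}.

Put $a:=\theta T/p+3\eps T$. For small $\eps$ we have $T/\lambda-3\eps T\ge ba$. Let $a\tau(x)$ be the first time at which a hub at $x$ is infected. Then (P1) is clear, and we check (P2) at a good site $x$.

If $x=0$, the first alternative holds. Otherwise, the hub that makes the first attack on $x$ attacks all hubs at $x$ by time $a\tau(x)+2\eps T$. If one of them gets type $1$, then all neighboring sites are reached by time $a\tau(x)+a$, which is the first alternative. If none does, then $v_x$ was infected by a hub of type $\lambda$ at a neighboring site $y$. In that case
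\[
a\tau(y)\le a\tau(x)+2\eps T-(T/\lambda-\eps T)\le a\tau(x)-ba,
\]
which is the second alternative. So, with probability at least $1/2$, $\tau(x)\le\theta^{1/4}|x|$ for infinitely many $x$.

Let $\eta:=1-\theta^{-1/4}$. Consider self-avoiding paths of $j$ steps between hubs, started at the origin. The probability that one of them has at least $\eta j$ steps with $T_\lambda^{uv}<ba$ is at most $(4dM\eps^\eta)^j$, which is summable. If $\Fo$ dies out, then along every path of infection all but boundedly many steps take time $T_\lambda^{uv}$. Almost surely on this event,
\[
\liminf_{|x|\to\infty}\tau(x)/|x|\ge(1-\eta)b=\theta^{1/2}.
\]
Hence $\Fo$ survives with probability at least $1/2$. \qed

\section{Proof of Proposition \ref{prop:gate}}\label{sect:gates}

All estimates in this section are uniform on $K$. The \emph{wire} $W(k,T)$ is the tile made of $\lceil k!/T^k\rceil$ internally disjoint paths of length $k$ from $O$ to $B$.

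\begin{lemma}\label{lem:wire}
There is $q_0>0$, depending only on $K$ and $\theta$, such that the following holds for all fixed $T,t_*>0$. As $k\to\infty$, the wire $W=W(k,T)$ satisfies $T_1\to T/p$ and $T_\lambda\to T/\lambda$ in probability. Moreover, $\varphi_W\ge2q_0$ on $(0,t_*]$ for large $k$.
\end{lemma}
\begin{proof}
Consider one path, with input $1$. With probability $p^{k-1}$ it has no interior seed. For $1\le j\le k-1$, with probability $\mu p^{k-1-j}$ exactly its last $j$ edges are crossed at rate $\lambda$. Integrating over the simplex of edge times, its crossing time has density
\[
p^{k-1}\frac{t^{k-1}e^{-t}}{(k-1)!}\,\Psi_k(t),\qquad\Psi_k(t):=1+\mu\sum_{j=1}^{k-1}\Bigl(\frac\lambda p\Bigr)^j\,\E\,e^{(1-\lambda)t\beta_j},
\]
where $\beta_j$ has law Beta$(j,k-j)$. The term $1$ corresponds to the absence of seeds. By convexity, $\E e^{t\beta_j}\le1+je^t/k$. Hence, on any bounded range of $t$ and for large $k$,
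\[
1\le\Psi_k(t)\le C_\theta:=2+\sum_{j\ge1}\theta^{-2j}.
\]
For $t$ in a bounded range, the expected number of paths crossed by time $t$ is therefore $(pt/T)^k$, up to factors bounded in $k$. The paths are independent, so $T_1\to T/p$. For input $\lambda$ the expected number is $(\lambda t/T)^k$ up to such factors, so $T_\lambda\to T/\lambda$.

Given $T_1=t$, the fastest path has no interior seed with probability $1/\Psi_k(t)$. So $\varphi_W(t)=p/\Psi_k(t)$, and we take $q_0:=\min_Kp/(2C_\theta)$.
\end{proof}

For non-empty compact sets $E,S\subset K$, write $E\succ S$ if some tile $A$ satisfies $\inf_Eq_A>\sup_Sq_A$. The next lemma is the NOR gate.

\begin{lemma}\label{lem:nor}
Suppose that $E_i\succ S$ for $i=1,\dots,m$, and let $E:=\bigcup_iE_i$. Then the conclusion of Proposition \ref{prop:gate} holds with $(E,S)$ in place of $(K_{\rm e},K_{\rm s})$, and with $q_0$ from Lemma \ref{lem:wire}. In particular, $S\succ E$.
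\end{lemma}
\begin{proof}
Let $\eta>0$ be small in terms of $\eps,\theta,q_0$. Take tiles $A_i$ and numbers $c_i$ with $\inf_{E_i}q_{A_i}>c_i>\sup_Sq_{A_i}$. For a large $j$, the integers $M_i:=\lceil c_i^{-j}\rceil$ satisfy
\begin{equation}\label{eq:amplify}
\sum_iM_iq_{A_i}^j\le\eta\ \text{ on }S,\qquad\bigl(1-q_{A_i}^j\bigr)^{M_i}\le\eta\ \text{ on }E_i .
\end{equation}

A \emph{side route} of kind $i$ consists of $j$ copies of $A_i$, a wire $W(k,T)$ and a path of length $R$, in series and in this order. For input $1$, its wire receives input $1$ with probability $q_{A_i}^j$. The tile $A$ consists of the following routes in parallel:
\begin{itemize}
\item one \emph{main route} $W(k,\theta T)$;
\item for each $i$, $M_i$ side routes of kind $i$ from $O$ to $B$, and $M_i$ from $B$ to $O$.
\end{itemize}
This tile is symmetric. The routes evolve independently until $B$ is infected, so we may run each in isolation and keep the fastest.

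We choose $R$, then $T$, then $k$, so that for either input each of the following has probability at least $1-\eta$.
\begin{enumerate}
\item Every path of length $R$ has an interior seed.
\item The sum of $t_e/\lambda$ over all edges outside the wires $W(k,T)$ and $W(k,\theta T)$ is at most $\eta T$.
\item Each of these wires is crossed within $\eta T$ of the time that Lemma \ref{lem:wire} gives for its input.
\end{enumerate}
On these events, every side route delivers type $\lambda$, and the wires of the reversed side routes receive input $\lambda$. A side route takes time $T/p$ or $T/\lambda$, up to $2\eta T$, according to the input of its wire. Recall that
\[
T/p<\theta T/p<\theta^2T/p\le T/\lambda .
\]

For input $\lambda$, we obtain $|T_\lambda-T/\lambda|\le2\eta T$ with probability $1-O(\eta)$.

For input $1$ on $E_i$, \eqref{eq:amplify} shows that, with probability $1-O(\eta)$, the wire of some side route receives input $1$. That route beats the main route. So $q_A=O(\eta)$ on $E$.

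For input $1$ on $S$, with probability $1-O(\eta)$ no such wire receives input $1$, and the main route wins. Then $|T_1-\theta T/p|\le\eta T$. Let $\mathcal Z:=\{t\le2\theta T/p:\varphi_A(t)<q_0\}$. Comparing $A$ with its main route and using Lemma \ref{lem:wire},
\[
q_0\,\P(T_1\in\mathcal Z)\ge\P(T_1\in\mathcal Z,\ B\text{ gets type }1)\ge2q_0\,\P(T_1\in\mathcal Z)-O(\eta).
\]
So $\P(T_1\in\mathcal Z)=O(\eta/q_0)$, which completes the proof of the first assertion. It implies $q_A\ge(1-\eps)q_0$ on $S$, and taking $\eps$ small gives $S\succ E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gate}]
Lemma \ref{lem:nor} with $m=1$ shows that the relation $\succ$ is symmetric. For a single edge and for a triangle, a direct computation gives
\[
q_{\rm edge}=1-\mu,\qquad q_{\rm triangle}=(1-\mu)\Bigl(1-\frac{\mu\lambda}{2(1+\lambda)}\Bigr).
\]
These two continuous functions separate the points of $K$. So any two distinct points have compact neighborhoods in $K$ that are related by $\succ$.

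Fix $s\in K_{\rm s}$. Cover $K_{\rm e}$ by finitely many such neighborhoods, and let $U_s$ be the intersection of the corresponding neighborhoods of $s$. Lemma \ref{lem:nor} gives $U_s\succ K_{\rm e}$. Next, cover $K_{\rm s}$ by finitely many sets $U_s$. The lemma gives $K_{\rm e}\succ K_{\rm s}$. A last application, with $E_1=K_{\rm e}$ and $S=K_{\rm s}$, proves the proposition.
\end{proof}

\section{Multi-scale analysis: proof of Proposition \ref{prop:speed}}\label{sect:multi}

We start with a path that turns around the origin while moving away from it at almost full speed.

\begin{lemma}\label{lem:spiral}
Let $D\ge2$ and $R\ge1$ be integers, and let $x,y\in\Z^d$ satisfy $|x|=R$ and $|y|\ge dD^2R$. There is a path $\zeta$ from $x$ to $y$, of length at most $|y|+4DR$, with $|\zeta_s|\ge R+(1-4/D)s$ for all $s$.
\end{lemma}
\begin{proof}
Choose $i$ with $|y_i|\ge D^2R$, and choose $j\ne i$. First move coordinate $j$ away from zero by $DR$ steps, and then bring all other coordinates to zero. Next move coordinate $i$ towards $y_i$ by $D^2R$ steps, and then bring coordinate $j$ to zero. Finally follow a geodesic to $y$.

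No step before time $DR$ decreases the norm. At most $R$ steps do so before time $D^2R$, and at most $2DR$ in total. So at most $2s/D$ of the first $s$ steps decrease the norm, and both claims follow.
\end{proof}

\paragraph{Scales.}
Let $\eps_k:=2^{-k}\eps_0$, where $\eps_0>0$ satisfies $1+2\eps_0<c<b-2\eps_0$. Define
\[
a_0:=1,\quad a_{k+1}:=a_k+\eps_k,\qquad b_0:=b,\quad b_{k+1}:=b_k-\eps_k .
\]
Fix $D$ such that $(1-4/D)b_k\ge a_k$ for all $k$. Let $\rho_{k+1}:=\rho_k^{3/2}$. We take $\rho_0$ so large that $\eps_k\rho_k^{0.1}$ is, for all $k$, larger than any constant depending on $d,b,D$ that is needed below.

We classify the bad sites in the usual way, as in \cite{DS}. Set $\cB_0:=\cB$ and
\[
\cB_{k+1}:=\{z\in\cB_k:\ \rho_k<|z-z'|\le\rho_k^{1.3}\text{ for some }z'\in\cB_k\}.
\]
By induction, the event $\{z\in\cB_k\}$ depends only on $\cB$ within distance $\rho_k/3$ of $z$. Let $\delta:=\rho_0^{-3d}$. Then $\P(z\in\cB_k)\le\rho_k^{-3d}$ for all $k$, by independence and because $(3\rho_k^{1.3})^d\rho_k^{-6d}\le\rho_{k+1}^{-3d}$. A union bound shows that, with probability at least $1/2$,
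\begin{equation}\label{eq:far}
|z|>\rho_k^2\qquad\text{for all $k\ge0$ and all }z\in\cB_k .
\end{equation}
Assume \eqref{eq:far}, and let $\tau$ satisfy (P1) and (P2).

\begin{claim}\label{claim:cone}
Let $k\ge0$, and let $\gamma_0,\dots,\gamma_\ell$ be a path in $\Z^d$ such that
\begin{equation}\label{eq:cone}
\tau(z)+b_k|z-\gamma_s|>\tau(\gamma_0)+a_ks+\rho_k\qquad\text{for all $z\in\cB_k$ and }0\le s\le\ell .
\end{equation}
Then some $y$ satisfies $|y-\gamma_\ell|\le\rho_k$ and $\tau(y)\le\tau(\gamma_0)+a_k\ell+\rho_k$.
\end{claim}

The claim implies the proposition. Indeed, by \eqref{eq:far}, a straight path from $0$ of length $\ell=\lfloor\rho_k^2/3\rfloor$ satisfies \eqref{eq:cone}. This gives $y$ with $|y|\ge\ell-\rho_k$ and $\tau(y)\le(1+2\eps_0)\ell+\rho_k$. For large $k$, the last bound is at most $c|y|$.

\begin{proof}[Proof of Claim \ref{claim:cone}]
Let $k=0$. It suffices to show that $\tau$ increases by at most $1$ at each step of the path. Otherwise, let $s$ be the first index with $\tau(\gamma_{s+1})>\tau(\gamma_s)+1$. The first alternative of (P2) fails at $\gamma_s$. So, unless $\gamma_s\in\cB$, it has a neighbor where $\tau$ is smaller by at least $b$. The first alternative fails at that neighbor too, and we repeat. Since $\tau\ge0$, we reach some $z\in\cB$ with
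\[
\tau(z)+b|z-\gamma_s|\le\tau(\gamma_s)\le\tau(\gamma_0)+s,
\]
which contradicts \eqref{eq:cone}.

Now assume the claim at level $k$, and let $\gamma$ satisfy \eqref{eq:cone} at level $k+1$. Write $\rho:=\rho_k$, $R:=\lceil\rho^{1.1}\rceil$ and $m:=\lceil\rho^{1.2}\rceil$. Consider the $b_{k+1}$-Lipschitz function
\[
H(x):=\tau(\gamma_0)+\max_{0\le s\le\ell}\bigl(a_{k+1}s-b_{k+1}|x-\gamma_s|\bigr).
\]
Our hypothesis says that $\tau-H>\rho_{k+1}$ on $\cB_{k+1}$. If $\gamma$ also satisfies \eqref{eq:cone} at level $k$, we are done. Otherwise $\tau-H\le\rho$ somewhere on $\cB_k$.

\emph{Step 1, the bad site that is furthest ahead.}
Let $z_0$ minimize $\tau-H$ on $\cB_k$. It exists because $H\to-\infty$ at infinity. Then $\tau(z_0)\le H(z_0)+\rho$, so $z_0\notin\cB_{k+1}$. Hence every $z\in\cB_k$ satisfies $|z-z_0|\le\rho$ or $|z-z_0|>\rho^{1.3}$.

Let $s_0$ attain the maximum in $H(z_0)$. Let $\pi_0,\dots,\pi_{\ell'}$ be the path that follows a geodesic from $z_0$ to $\gamma_{s_0}$, and then follows $\gamma$ to its end. Since $a_{k+1}<b_{k+1}$, the definition of $H$ gives
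\begin{align}
H(\pi_j)&\ge H(z_0)+a_{k+1}j\qquad\text{for all }j\le\ell',\label{eq:ascent}\\
\tau(z_0)+a_{k+1}\ell'&\le\tau(\gamma_0)+a_{k+1}\ell+\rho .\label{eq:budget}
\end{align}
If $\ell'\le m$, then $y=z_0$ has the required properties. So assume that $\ell'>m$.

\emph{Step 2, a detour around $z_0$.}
By (P1) and \eqref{eq:far}, there is $x$ with $|x-z_0|=R$ and $\tau(x)\le\tau(z_0)$. By \eqref{eq:ascent} and the Lipschitz property, $|\pi_m-z_0|\ge m/b\ge dD^2R$. Let $\zeta$ first follow the path of Lemma \ref{lem:spiral}, centered at $z_0$, from $x$ to $\pi_m$. This takes at most $m+4DR$ steps. After that, let $\zeta$ follow $\pi$ to its end.

We check that $\zeta$ satisfies \eqref{eq:cone} at level $k$. For $z\in\cB_k$, the choice of $z_0$ gives $\tau(z)\ge\tau(x)+H(z)-H(z_0)$. So it suffices to show that
\[
\Delta:=H(z)-H(z_0)+b_k|z-\zeta_s|-a_ks>\rho .
\]
There are three cases.
\begin{itemize}
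\item Suppose that $\zeta_s=\pi_j$ is on the second part. Then $j\ge m$ and $s\le j+4DR$. The Lipschitz property and \eqref{eq:ascent} give $\Delta\ge a_{k+1}j-a_ks\ge\eps_km-4bDR$.
\item Suppose that $\zeta_s$ is on the first part and $|z-z_0|\le\rho$. Lemma \ref{lem:spiral} and the choice of $D$ give $\Delta\ge b_k(R-2\rho)$.
\item Suppose that $\zeta_s$ is on the first part and $|z-z_0|>\rho^{1.3}$. Then $s\le2m$ and $|\zeta_s-z_0|\le3m$, so $\Delta\ge\eps_k|z-z_0|-b_k|\zeta_s-z_0|-a_ks\ge\eps_k\rho^{1.3}-5bm$.
\end{itemize}
In each case $\Delta>\rho$, by the choice of $\rho_0$. The claim at level $k$ now gives $y$ with $|y-\gamma_\ell|\le\rho$ and
\[
\tau(y)\le\tau(z_0)+a_k(\ell'+4DR)+\rho .
\]
By \eqref{eq:budget}, this is at most $\tau(\gamma_0)+a_{k+1}\ell+\rho_{k+1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sect:sharp}

\begin{proof}[Proof of part (i)]
Let $\mu\le\mu'$ and $1\le\lambda\le\lambda'$. Build both processes from the same variables $t_e$, with every seed of the first also a seed of the second. Let $\tau$ and $\tau'$ be the infection times, and let $T(v)$ be the first passage time from the origin to $v$ for the weights $t_e$. All rates are at least $1$, so $\tau,\tau'\le T$. A vertex of type $1$ is reached along a path crossed at rate $1$, so its infection time equals $T$.

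We claim that every vertex $v$ satisfies $\tau'(v)\le\tau(v)$, and that if $v$ has type $1$ in the second process then it has type $1$ in the first. We use induction along the tree of infections of the first process. Let $u$ be the vertex that infects $v$ there. In the second process, $u$ is infected no later and spreads no more slowly, so it attacks $v$ by time $\tau(v)$. Thus $\tau'(v)\le\tau(v)$.

Suppose that $v$ has type $1$ in the second process. Then $v$ hosts no seed, and $T(v)=\tau'(v)\le\tau(v)\le T(v)$. Since attacks are never simultaneous, $u$ infects $v$ in the second process as well. So $u$ has type $1$ there, and by induction also in the first process. Hence $v$ has type $1$ in the first process. This proves the claim, and with it part (i).
\end{proof}

\begin{proof}[Proof of part (ii)]
Here $p\le\lambda$. Give each directed edge three independent exponential variables $\xi,\xi',\xi''$, of rates $p$, $\mu$ and $\lambda-p$; the last is infinite if $\lambda=p$. Let a vertex of type $\lambda$ attack along the edge after time $\min\{\xi,\xi''\}$. Let a vertex of type $1$ attack after time $\min\{\xi,\xi'\}$, transmitting type $1$ if $\xi<\xi'$ and type $\lambda$ otherwise. This realizes the rates \eqref{eq:rates}.

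Let $T(v)$ be the first passage time from the origin for the weights $\xi$. Every attack takes time at most $\xi$, so $v$ is infected by time $T(v)$. If $v$ gets type $1$, then each edge of its path of infection was crossed in time exactly $\xi$. That path is therefore the almost surely unique geodesic to $v$, and $\xi'>\xi$ on all its edges. Conditioning on the weights $\xi$, we get
\[
\P(v\text{ gets type }1)\le\E\,e^{-\mu T(v)}.
\]

Let $\Delta$ be the maximal degree, and let $c:=1/(2e\Delta)$. If $v$ is at distance $j$ from the origin, a union bound over the first $j$ edges of the geodesic gives
\[
\P(T(v)\le cj)\le\Delta^j(cj)^j/j!\le2^{-j}.
\]
So $v$ gets type $1$ with probability at most $2^{-j}+e^{-\mu cj}$. The number of vertices at distance $j$ is $e^{o(j)}$, so the expected number of vertices of type $1$ is finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS21} E.~Candellero and A.~Stauffer, \emph{Coexistence of competing first passage percolation on hyperbolic graphs}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{57} (2021), 2128--2164.

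\bibitem{CS24} E.~Candellero and A.~Stauffer, \emph{First passage percolation in hostile environment is not monotone}, Electron. J. Probab. \textbf{29} (2024), paper no.~85.

\bibitem{CKS} L.~Coquille, A.~Kraut and C.~Smadi, \emph{Stochastic individual-based models with power law mutation rate on a general finite trait space}, arXiv:2003.03452.

\bibitem{DS} D.~Dauvergne and A.~Sly, \emph{Spread of infections in a heterogeneous moving population}, arXiv:2105.11947.

\bibitem{DH} M.~Deijfen and O.~H\"aggstr\"om, \emph{Nonmonotonic coexistence regions for the two-type Richardson model on graphs}, Electron. J. Probab. \textbf{11} (2006), 331--344.

\bibitem{DM} R.~Durrett and J.~Mayberry, \emph{Traveling waves of selective sweeps}, Ann. Appl. Probab. \textbf{21} (2011), 699--744.

\bibitem{Finn} T.~Finn, \emph{Topics in random growth models}, Ph.D. thesis, University of Bath, 2021.

\bibitem{FS} T.~Finn and A.~Stauffer, \emph{Non-equilibrium multi-scale analysis and coexistence in competing first passage percolation}, J. Eur. Math. Soc. \textbf{26} (2024), 1313--1363.

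\bibitem{KLF} J.-T.~Kuhr, M.~Leisner and E.~Frey, \emph{Range expansion with mutation and selection: dynamical phase transition in a two-species Eden model}, arXiv:1110.2639.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey, \emph{Domination by product measures}, Ann. Probab. \textbf{25} (1997), 71--95.

\bibitem{SS} V.~Sidoravicius and A.~Stauffer, \emph{Multi-particle diffusion limited aggregation}, Invent. Math. \textbf{218} (2019), 491--571.

\end{thebibliography}

\end{document}
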